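# A short proof of Elliott's concentration estimates for shifted primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott's best possible bounds for the concentration of an additive function on the sequences $p+a$ and $N-p$ are derived from Selberg's sieve and the large sieve.

Call $f:\mathbb N\to\mathbb R$ *additive* when $f(mn)=f(m)+f(n)$ for every coprime pair $m,n$. How often the values of such a function can fall into one unit interval is governed by its distance from the multiples of the logarithm. For an integer $a\ne0$ and $x\ge2$, put

$$W_a(x)=4+\min_{\lambda\in\mathbb R}\Big(\lambda^2+\sum_{p\le x,\ p\nmid a}\frac1p\min\big(1,|f(p)-\lambda\log p|\big)^2\Big),\qquad W(x)=W_1(x).$$

Here and below $p$ is a prime, and implied constants are absolute unless a dependence is shown.

Ruzsa [12], sharpening work of Halász [8], showed that $h<f(n)\le h+1$ holds for only $O(xW(x)^{-1/2})$ integers $n\le x$. Timofeev [13] obtained the corresponding bound for shifted primes with an extra factor $(\log W(x))^2$. Elliott removed that factor. His results, announced in [1] and proved in [2], are as follows.

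**Theorem 1.** *Fix an integer $a\neq0$. The proportion $Q_h$ of the primes $p\le x$ for which $p+a>0$ and $h<f(p+a)\le h+1$ satisfies $Q_h\ll_a W(x)^{-1/2}$, uniformly in $h$, $f$ and $x\ge2$.*

**Theorem 2.** *The proportion $S_h$ of the primes $p<N$ for which $h<f(N-p)\le h+1$ satisfies $S_h\ll W_N(N)^{-1/2}$, uniformly in $h$, $f$ and the integer $N\ge3$.*

The quantity $W_N(N)$ is called $Y(N)$ in [1]. This note proves both theorems at once, in the following form.

**Theorem 3.** *Let $x\ge2$ and $0<|a|\le x$. The number of positive integers $n\le x$ with $|n-a|$ prime and $h<f(n)\le h+1$ is*

$$\ll \frac{x}{\log x}\,W_a(x)^{-1/2}.$$

Theorem 2 is the case $x=a=N$. For Theorem 1, replace $x$ by $x+|a|$ and observe that $W_a(x+|a|)\ge\max\big(4,\,W(x)-\sum_{p\mid a}1/p\big)\gg_a W(x)$.

The proof outlined in [1] rests on an analogue of the Bombieri–Vinogradov theorem for general multiplicative functions, on a second equidistribution theorem with an exceptional modulus, and on a reworking of Ruzsa's argument that accommodates this modulus. Wong [14] extended the results to shifted twin primes, and the recent preprint [15] compares multiplicative functions on shifted primes with those on presieved integers. None of this is used here, nor are the theorems of Halász and Ruzsa. Apart from elementary estimates, the only result quoted is the large sieve, in Lemma 2.

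The simplification comes from measuring a multiplicative function $g$ by a single subadditive quantity $\|g\|$, which includes the modulus and frequency of an approximating character. The weak bound $O((1+\|g\|^2)^{-1})$ for a sieve-weighted mean of $g$ then suffices, and exceptional characters need no separate treatment.

Several ingredients are borrowed. The opening combination of a Fejér kernel with a Selberg square is Elliott's. The expansion in Lemma 1 is that of the enveloping sieve [11, 6]. Lemma 3 follows Halász's method [7] in the three-factor form of [4], discarding atypical integers as in [10]. The quantity $\|g\|$ modifies the distance of Granville and Soundararajan [5]. Lemma 4 and the final step adapt the strategy of Halász and Ruzsa, which exploits additivity in the Fourier variable, together with a stability argument of Hyers's type [9].

We may suppose throughout that $x$ is large. The choice $\lambda=0$ gives

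$$W_a(x)\le\log\log x+O(1).\tag1$$

Let $z=x^{1/10}$ and $\kappa=\phi(|a|)/|a|$, so that $\kappa^{-1}\ll\log\log x$. Let $\chi_0$ be the principal character modulo $|a|$. A dash restricts a sum to squarefree integers prime to $a$. For squarefree $r$, the Ramanujan sum $c_r(n)=\sum_{d\mid(r,n)}d\mu(r/d)$ is the product over $p\mid r$ of the $c_p(n)$, which equal $p-1$ if $p\mid n$ and $-1$ otherwise. Define

$$G=\sum_{r\le z}{}'\frac1{\phi(r)},\qquad \nu(n)=\frac{\chi_0(n)}{\kappa G}\Big(\sum_{r\le z}{}'\frac{\mu(r)}{\phi(r)}c_r(n-a)\Big)^2 .$$

We have $G/\kappa\ge\sum_{r\le z}\mu^2(r)/\phi(r)\ge\log z$. If $|n-a|$ is a prime that exceeds $z$ and does not divide $a$, then $\nu(n)=G/\kappa\ge\log z$. For every $n$ we have $0\le\nu(n)\le z^2/(\kappa G)\ll z^2$.

As a cutoff, take

$$\Phi(u)=\frac1{2\sqrt\pi}\int_{\log u}^\infty e^{-\xi^2/4}\,d\xi,\qquad\text{so that}\qquad \int_0^\infty\Phi(u)u^{\alpha-1}du=\frac{e^{\alpha^2}}{\alpha}\quad(\Re\alpha>0).$$

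This function decreases from $1$ to $0$, with $\Phi(1)=1/2$ and integral $e$. Set

$$\rho(n)=\frac{\nu(n)\Phi(n/x)}{ex},\qquad M(g)=\sum_{p\mid n\,\Rightarrow\,p\le x}g(n)\rho(n),\qquad g_t(n)=e^{itf(n)}.$$

All but $O(z)$ of the integers counted in Theorem 3 have $\rho(n)\gg(\log x)/x$. The kernel $\int_{-1}^1(1-|t|)e^{itu}dt$ is nonnegative, and exceeds $1/2$ for $|u|\le1$. Taking $u=f(n)-h$, we find that the number of these integers is

$$\ll z+\frac{x}{\log x}\int_{-1}^1|M(g_t)|\,dt.$$

In view of (1), it remains to prove

$$\int_{-1}^1|M(g_t)|\,dt\ll W_a(x)^{-1/2}.\tag2$$

We first record the properties of the weight.

**Lemma 1.** *There are numbers $w(r)$, supported on the squarefree $r\le z^2$ prime to $a$, with $w(1)=1$ and $|w(r)|\le3^{\omega(r)}/\phi(r)$, such that*

$$\nu(n)=\kappa^{-1}\chi_0(n)\sum_r w(r)c_r(n-a).\tag3$$

*Moreover, uniformly for $(j,a)=1$,*

$$\sum_{n\equiv0\ (\mathrm{mod}\ j)}\rho(n)=\frac1j\sum_{r\mid j}\mu(r)w(r)+O(x^{-3/4}).\tag4$$

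*Proof.* Since $c_p^2=(p-1)+(p-2)c_p$, for squarefree $r_1,r_2$ we have

$$c_{r_1}c_{r_2}=\sum_{du=(r_1,r_2)}\phi(d)\prod_{p\mid u}(p-2)\cdot c_{uu_1u_2},\qquad u_i=\frac{r_i}{(r_1,r_2)}.$$

Put $r=uu_1u_2$. After multiplication by $\mu(r_1)\mu(r_2)/(\phi(r_1)\phi(r_2))$, the coefficient of a term has modulus at most $1/(\phi(d)\phi(r))$, and equals $1/\phi(d)$ when $r=1$. Each $r$ has $3^{\omega(r)}$ factorizations $uu_1u_2$. The sum over $d$ contributes at most $G$, and exactly $G$ when $r=1$. This gives (3).

For (4), insert into (3) the formulae $\chi_0(n)=\sum_{b\mid(a,n)}\mu(b)$ and $c_r(n-a)=\sum_{d\mid(r,n-a)}d\mu(r/d)$. The conditions $j\mid n$, $b\mid n$, $d\mid n-a$ are inconsistent if $(d,j)>1$, and otherwise define one class modulo $jbd$. By monotonicity, the sum of $\Phi(n/x)$ over that class is $ex/(jbd)+O(1)$.

Now $\sum_{b\mid a}\mu(b)/b=\kappa$, while $\sum_{d\mid r,\,(d,j)=1}\mu(r/d)$ is $\mu(r)$ if $r\mid j$ and is zero otherwise. This yields the main term. The error is

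$$\ll x^{-1}\kappa^{-1}2^{\omega(|a|)}\sum_{r\le x^{1/5}}|w(r)|\sum_{d\mid r}d\ll x^{-3/4}.\qquad\square$$

The next lemma is Gallagher's form of the large sieve [3, Theorems 2–4], on an interval of unit length. A star restricts a sum to primitive characters.

**Lemma 2.** *Let $\sum|b_n|/n<\infty$, let $j$ be real, and put $I(\chi)=\int_j^{j+1}|\sum_n b_n\chi(n)n^{-1-i\tau}|^2d\tau$. Then, for $s,S\ge1$,*

$$\sum_{\chi\bmod s}I(\chi)\ll\sum_n\Big(1+\frac sn\Big)\frac{|b_n|^2}n,\tag5$$

$$\sum_{s\le S}\ \sum_{\chi\bmod s}^*I(\chi)\ll\sum_n\Big(1+\frac{S^2}n\Big)\frac{|b_n|^2}n.\tag6$$

*If $b_n=0$ whenever $n$ has a prime factor not exceeding $S$, then (6) remains true with $I(\chi)\log(S/s)$ in place of $I(\chi)$.*

Let $g$ be multiplicative, with $|g(n)|=1$ for all $n$. For a character $\chi$ to any modulus $s\ge1$, and real $\tau$, define $D(g;\chi,\tau)\ge0$ and $\|g\|$ by

$$D(g;\chi,\tau)^2=\log s+\tau^2+\sum_{p\le x,\ p\nmid as}\frac{|g(p)\chi(p)p^{-i\tau}-1|^2}{p},\qquad \|g\|=\inf_{\chi,\tau}D(g;\chi,\tau).$$

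If $\chi'$ has modulus $s'$, regard $\chi\chi'$ as a character modulo $ss'$. We have $\sqrt{\log ss'}\le\sqrt{\log s}+\sqrt{\log s'}$, and $|\gamma\gamma'-1|\le|\gamma-1|+|\gamma'-1|$ on the unit circle. Minkowski's inequality therefore gives

$$D(gg';\chi\chi',\tau+\tau')\le D(g;\chi,\tau)+D(g';\chi',\tau').\tag7$$

Also $D(\bar g;\bar\chi,-\tau)=D(g;\chi,\tau)$. Hence $\|gg'\|\le\|g\|+\|g'\|$ and $\|\bar g\|=\|g\|$. The trivial character, with $\tau=0$, shows that $\|g\|^2\le4\log\log x+O(1)$.

**Lemma 3.** *For every such $g$ we have $M(g)\ll(1+\|g\|^2)^{-1}$.*

*Proof.* Write $B=\|g\|$. By (4) the total mass of $\rho$ is bounded, so we may suppose $B$ large. Put

$$v=e^{B^2/20},\qquad y_1=x^{1/v^2},\qquad y_2=x^{1/v}.$$

Then $y_2\le x^{1/8}$ and $v\ll(\log x)^{1/5}$. Thus $\log y_1\gg(\log x)^{3/5}$, and $y_1$ exceeds any fixed power of $\log x$. In particular $\sum_{p\mid a,\ p>y_1}1/p\ll1$.

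Factor each $n$ in $M(g)$ as $kqm$, where the prime factors of $k$, $q$, $m$ lie in $[2,y_1]$, $(y_1,y_2]$, $(y_2,x]$ respectively. We begin by discarding the $n$ with $q=1$ or $m\le x^{1/2}$.

Let $X(n)$ count the primes of $(y_1,y_2]$ that divide $n$. Let $H=\log v+O(1)$ be the sum of $1/p$ over the primes of that interval not dividing $a$. When $j$ is $1$, one of these primes, or a product of two distinct ones, the main term of (4) is $(1+O(1/y_1))/j$. Expanding the square gives

$$\sum_n\rho(n)(X(n)-H)^2\le H+O\big(H^2/y_1+y_2^2x^{-3/4}\big)\ll H.$$

So the integers with $q=1$ have mass $O(1/H)=O(B^{-2})$.

Since $\rho(n)\ll x^{-4/5}$, the integers $n\le x^{3/4}$ have mass $O(x^{-1/20})$. If $n>x^{3/4}$ and $m\le x^{1/2}$, then $kq>x^{1/4}$, so $kq$ has a divisor in $(x^{1/8},x^{1/4}]$. For such $n$,

$$\sum_{\substack{p^\ell\mid n,\ p\le y_2\\ p^\ell\le x^{1/4}}}\log p>\frac18\log x.$$

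By (4), the left side summed against $\rho$ over all $n$ is $O(\log y_2)$. These integers therefore have mass $O(1/v)$. Altogether, the discarded terms contribute $O(B^{-2})$.

From now on $q>1$ and $m>x^{1/2}$. For squarefree $d$, let $\psi_d(n)=\prod_{p\mid(d,n)}(1-p)$. This is Selberg's pseudocharacter, and it is multiplicative in $n$. For $p\nmid a$,

$$(p-1)\,c_p(n-a)=\psi_p(n)+p\sum_{\chi\bmod p}^*\bar\chi(a)\chi(n),$$

as one checks in the three cases $n\equiv0$, $n\equiv a$ and $n\not\equiv0,a\pmod p$. Multiplying over $p\mid r$, we obtain

$$c_r(n-a)=\frac1{\phi(r)}\sum_{ds=r}s\,\psi_d(n)\sum_{\chi\bmod s}^*\bar\chi(a)\chi(n).$$

Insert this into (3), and apply Mellin inversion to $\Phi$ on the line $\Re\alpha=1$. The remaining part of $M(g)$ is then

$$\ll\sum_d{}'\,\frac{3^{\omega(d)}}{\phi(d)^2}\,T_d,\qquad T_d=\kappa^{-1}\sum_{s\le x^{1/5}}{}'\,\theta(s)\sum_{\chi\bmod s}^*\int_{-\infty}^\infty|KUV|\,e^{-\tau^2}d\tau.\tag8$$

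Here $\theta(s)=3^{\omega(s)}s/\phi(s)^2\ll s^{-1/2}$. The functions $K,U,V$ are the series $\sum b_n\chi(n)n^{-1-i\tau}$, with $b_n=g(n)\chi_0(n)\psi_d(n)$, taken over the permitted values of $k,q,m$ respectively. They converge absolutely, since only finitely many primes are involved. It suffices to show that

$$T_d\ll4^{\omega(d)}d^{1/2}B^{-2},\tag9$$

because $\sum_d12^{\omega(d)}d^{1/2}\phi(d)^{-2}$ converges.

The series $K$ is an Euler product. Write $\gamma_p=g(p)\chi(p)p^{-i\tau}$. The factor at $p$ is $1$ if $p\mid as$, has modulus at most $2$ if $p\mid d$, and is $1+\gamma_p/p+O(p^{-2})$ otherwise. For $p\nmid as$ we have $\Re\gamma_p=1-\frac12|\gamma_p-1|^2$. Since $\exp\big(\sum_{p\le y_1,\,p\nmid a}1/p\big)\ll\kappa\log y_1$, it follows that

$$\kappa^{-1}|K|\ll4^{\omega(d)}(\log y_1)\exp\Big(-\frac12\sum_{p\le y_1,\ p\nmid as}\frac{|\gamma_p-1|^2}p\Big).$$

Extending the last sum to $p\le x$ adds at most $8\log v+O(1)$, and the extended sum is at least $B^2-\log s-\tau^2$ by the definition of $B$. Hence

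$$\kappa^{-1}|K|\ll4^{\omega(d)}(\log y_1)\min\big(1,\ v^4s^{1/2}e^{\tau^2/2-B^2/2}\big).\tag{10}$$

The coefficients of the other two series satisfy

$$\sum_q\frac{|b_q|^2}q\sum_m\frac{|b_m|^2}m\le\prod_{y_1<p\le x}\Big(1+\frac{\psi_d(p)^2}{p-1}\Big)\ll dv^2.\tag{11}$$

Consider first the conductors $s\le y_1^{1/4}$. Both $q$ and $m$ exceed $y_1$ and have no prime factor up to $y_1$. Apply the last assertion of Lemma 2, with $S=y_1^{1/2}$, to each of $U$ and $V$. By the Cauchy–Schwarz inequality and (11), uniformly in $j$,

$$\sum_{s\le y_1^{1/4}}\ \sum_{\chi\bmod s}^*\int_j^{j+1}|UV|\,d\tau\ll\frac{d^{1/2}v}{\log y_1}.$$

Use the second bound in (10) and sum over the integers $j$. These conductors contribute to $T_d$ an amount

$$\ll4^{\omega(d)}d^{1/2}v^5e^{-B^2/2}=4^{\omega(d)}d^{1/2}e^{-B^2/4}.$$

For the remaining conductors, $y_1^{1/4}<s\le x^{1/5}$, we have $1+s/q\le2sy_1^{-1/4}$. Apply the Cauchy–Schwarz inequality, attaching $\theta(s)$ to $U$. Estimate $U$ by (5), and $V$ by (6) with $S=x^{1/5}$, noting that $S^2<m$. Since $\sum'_{s\le x}s\theta(s)^2\ll(\log x)^9$, we obtain

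$$\sum_{y_1^{1/4}<s\le x^{1/5}}{}'\,\theta(s)\sum_{\chi\bmod s}^*\int_j^{j+1}|UV|\,d\tau\ll d^{1/2}v\,y_1^{-1/8}(\log x)^{9/2}.$$

With the first bound in (10), these conductors contribute $O(4^{\omega(d)}d^{1/2}/\log x)$ to $T_d$. As $B^2\ll\log\log x$, this proves (9) and the lemma. $\square$

We return to $g_t=e^{itf}$. Since $g_{t+u}=g_tg_u$, the function $t\mapsto\|g_t\|$ is even and satisfies

$$\big|\,\|g_{t+u}\|-\|g_t\|\,\big|\le\|g_u\|.\tag{12}$$

It is continuous, because $\|g_u\|\le D(g_u;1,0)\to0$ as $u\to0$. Let $\Delta$ be its maximum on $[0,1]$.

**Lemma 4.** *We have $W_a(x)\ll(1+\Delta)^2$.*

*Proof.* Put $B=1+\Delta$. By (1) we may assume that $B^2\le\frac1{50}\log\log x$. For each $t\in[0,1]$, choose $\chi_t$ modulo $s_t$ and $\tau_t$ with $D(g_t;\chi_t,\tau_t)\le B$. We show that $\chi_t$ is principal and that $\tau_t$ is nearly linear in $t$.

Suppose that $t,u,t+u\in[0,1]$. Put $\chi=\chi_t\chi_u\bar\chi_{t+u}$, to the modulus $s=s_ts_us_{t+u}$, and $\tau=\tau_t+\tau_u-\tau_{t+u}$. Then $\log s\le3B^2$ and $|\tau|\le3B$, and (7) gives $D(1;\chi,\tau)\le3B$. Let $\chi^*$ be the primitive character inducing $\chi$. Since $\sum_{p\mid s}1/p\le\log s$,

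$$\sum_{p\le x}\frac{1-\Re\chi^*(p)p^{-i\tau}}p\le11B^2+E,\qquad E=\sum_{p\mid a}\frac{1-\Re\chi^*(p)p^{-i\tau}}p.$$

The primes $p>\log x$ contribute $O(1)$ to $E$, so $E\le2\log\log\log x+O(1)$. The Euler product now gives

$$\big|L(1+1/\log x+i\tau,\chi^*)\big|\gg e^{-11B^2-E}\log x\gg(\log x)^{3/4}.\tag{13}$$

On the other hand, partial summation shows that the left side is $O(\log(s(2+|\tau|)))$ if $\chi^*\ne1$, and $O(|\tau|^{-1}+\log(2+|\tau|))$ if $\chi^*=1$. Both logarithms are $O(\log\log x)$. Hence $\chi^*=1$ and $\tau\ll(\log x)^{-3/4}$.

This improves the bound on $E$ to $E\le\tau^2\sum_{p\le\log x}(\log p)^2/p+O(1)\ll1$. A second use of (13) yields, for an absolute constant $C$,

$$\chi_t\chi_u\bar\chi_{t+u}\ \text{ is principal},\qquad|\tau_t+\tau_u-\tau_{t+u}|\le\eta:=\frac{Ce^{11B^2}}{\log x}.\tag{14}$$

Let $J$ be a common multiple of the orders of all characters with modulus at most $e^{B^2}$. By (14) and induction, $\chi_t$ and $\chi_{t/J}^J$ are induced by the same primitive character. Thus every $\chi_t$ is principal.

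Put $\lambda=\tau_1$, so that $|\lambda|\le B$, and let $\sigma(t)=\tau_t-\lambda t$. The supremum $R$ of $|\sigma|$ on $[0,1]$ is finite, and $\sigma(1)=0$. For $t\le\frac12$, (14) gives $2|\sigma(t)|\le|\sigma(2t)|+\eta\le R+\eta$. For $t>\frac12$, it gives $|\sigma(t)|\le|\sigma(1-t)|+\eta\le(R+3\eta)/2$. Therefore $R\le3\eta$. Splitting at $\log p=1/\eta$, we deduce that

$$\sum_{p\le x}\frac{|p^{i\sigma(t)}-1|^2}p\le\sum_{p\le x}\frac{\min(2,3\eta\log p)^2}p\ll\log(2+\eta\log x)\ll B^2.$$

We may thus replace $\tau_t$ by $\lambda t$ in the inequality $D(g_t;\chi_t,\tau_t)\le B$, and restore the primes dividing $s_t$, to obtain

$$\sum_{p\le x,\ p\nmid a}\frac{|e^{it(f(p)-\lambda\log p)}-1|^2}p\ll B^2\qquad(0\le t\le1).$$

Integrate over $t$, using $\int_0^1|e^{it\xi}-1|^2dt=2(1-\xi^{-1}\sin\xi)\gg\min(1,|\xi|)^2$. Together with $\lambda^2\le B^2$, this proves the lemma. $\square$

We can now establish (2). If $\Delta\le1$, it is immediate from Lemmas 3 and 4. Otherwise, for $A\ge1$ let

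$$\mathcal E(A)=\{t\in[-1,1]:\|g_t\|\le A\}.$$

By continuity, for each integer $j$ with $0\le j\le\Delta/(3A)$ there is a point $t_j\in[0,1]$ with $\|g_{t_j}\|=3jA$. By (12), $\|g_t\|$ stays within $A$ of $3jA$ on the translate $t_j+\mathcal E(A)$. These translates are therefore disjoint. They lie in $[-1,2]$ and number more than $\Delta/(3A)$, so $\mathcal E(A)$ has measure at most $9A/\Delta$. Lemmas 3 and 4 give

$$\int_{-1}^1|M(g_t)|\,dt\ll\sum_{\ell\ge0}4^{-\ell}\,\operatorname{meas}\mathcal E(2^\ell)\ll\frac1\Delta\ll W_a(x)^{-1/2}.$$

This proves (2), and with it Theorems 1, 2 and 3.

If one takes $a=z=1$, then $\nu$ is identically $1$, and the same argument proves Ruzsa's estimate for the integers.
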